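\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\newcommand{\proof}{{\noindent\it Proof:\ }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\pr}{{\mathfrak p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hH}{\widehat H}
\newcommand{\hP}{\widehat P}
\numberwithin{equation}{section}

\begin{document}

\title{Infrared Catastrophe for Quasi-Particles\\
in One-Dimensional Quantum Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional Bose and Fermi gases whose pair interaction
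belongs to a general finite-range class and has arbitrary strength.
From the continuity equation we first derive an inequality for states
near the bottom of the energy-momentum spectrum. It yields power-law
bounds on the spectral weight, which exclude poles of the structure
factor and of the fermionic spectral function along smooth branches of
the threshold, unless momentum equals mass times velocity. For almost
every chemical potential we also prove the orthogonality catastrophe for
a mobile impurity of any mass and any non-zero coupling, at almost every
total momentum.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Our aim is to prove that interacting quantum gases in one dimension have
no sharp quasi-particles at the bottom of their spectrum, and in
particular no moving polarons. Precise statements are given in
\S\ref{sec:main}. By a {\it probe} we mean an operation on the ground
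state such as inserting an impurity, exciting a density wave, or adding
or removing a fermion. The {\it threshold} $\ve(k)$ is the lowest energy
available after the probe has transferred the momentum $k$. A
{\it quasi-particle pole} is a positive spectral weight sitting exactly
at this energy. For an impurity this weight is called the {\it polaron
residue}, and its vanishing in infinite volume is the {\it orthogonality
catastrophe}.

Anderson \cite{anderson} discovered this catastrophe for a static
scatterer in an ideal Fermi gas. In that setting power-law bounds were
proved by Gebert, K\"uttler, M\"uller and Otte \cite{gkm,gkmo}. In one
dimension the effect is predicted to survive both the recoil of the
impurity and the interaction in the gas, see Lamacraft \cite{lamacraft}
and, for bosons, the review \cite{grusdt}. More generally, the theory of
non-linear Luttinger liquids predicts that threshold poles are replaced
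by power laws in one-dimensional quantum liquids \cite{ig,isg}. These
predictions start from an effective Hamiltonian of free phonons, whose
validity is assumed.

The microscopic results known to us require an exact solution or a weak
interaction. Castella and Zotos \cite{cz} and recently Orso \cite{orso}
obtained the decay of the residue, with its exponent, for repulsive and
attractive contact coupling respectively. There the gas is an ideal Fermi
gas and the impurity has the mass of the fermions. Kozlowski
\cite{kozlowski} derived threshold singularities of the XXZ chain from
form factor expansions. For weakly interacting fermions the anomaly at
the Fermi points was established by renormalization in \cite{bgps}.

In the present paper the gas may be bosonic or fermionic, the potentials
may have attractive parts, and the couplings and the mass ratio are
arbitrary. We assume neither integrability nor the existence of phonons,
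and we need no information on the decay of correlations. We obtain upper
bounds with a positive exponent, but not the predicted value of the
exponent. The polaron at rest, and poles lying above the threshold, are
not covered.

The proof follows a simple physical picture. Let an excitation move
steadily with velocity $V$, and let $n$ and $j$ be the densities of mass
and momentum. By the continuity equation $j-Vn$ is constant in space,
because a line leaves no room for the backflow of \cite{fc}. So the
momentum carried by the excitation is $V$ times the mass carried by it.
A probe, however, deposits a momentum $k$ and a mass $m$ of our choice.
If
$$\kappa:=k-mV\ne0,$$
the excess has to be sent to infinity. On every length scale the probe
shifts a smeared integral of $j-Vn$ by $\kappa$, while in a state near
the threshold this integral vanishes up to an uncertainty of order one.
Each scale therefore reduces the overlap by a fixed factor, and a power
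law results.

Several tools are borrowed. Non-existence of ground states for massless
fields is proved in \cite{ahh,hirokawa} by moving a soft field operator
across a scalar product, and in \cite{hirokawa} the soft wave is replaced
by its value at the location of the particle. We use both devices in
\S\ref{sec:poles}. A velocity-dependent obstruction of this kind was
found for the electron by Hasler and Herbst \cite{hh}. The use of sum
rules in one dimension goes back to Pitaevskii and Stringari \cite{ps},
and the comparison of two opposite slow deformations is familiar from
Fr\"ohlich and Pfister \cite{fp}. The role of Galilean invariance for
threshold exponents was recognized in \cite{ig}.

The results are stated in \S\ref{sec:main}, and a priori bounds are
collected in \S\ref{sec:local}. In \S\ref{sec:ineq} we prove the basic
inequality. It is iterated over length scales in \S\ref{sec:poles}, which
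gives Theorem \ref{thm:pole}. In \S\ref{sec:polaron} we show that
$\kappa\ne0$ for an impurity and complete the proofs of Theorems
\ref{thm:polaron} and \ref{thm:size}.

\section{Main results}
\label{sec:main}

The gas consists of bosons or fermions of mass $1$ with $d\ge1$ internal
states on the ring $\T=\R/L{\mathbb Z}$, where $L$ is always large. On
the Fock space over $L^2(\T;{\mathbb C}^d)$ we consider
$$
H=\sum_i\Big(\frac12p_i^2-\mu\Big)+\sum_{i<j}v(x_i-x_j),\qquad
p_i=-i\partial_i .
$$
It is defined by its quadratic form on the Sobolev space $H^1$ in each
$N$-particle sector. We write $T[u]$ for the form of an operator $T$, and
operator inequalities are meant for forms. The following assumption is
made throughout.

\begin{description}
\item[(A)] $v=c\delta+v_1$, where $c\ge0$ and $v_1$ is a real, even $C^2$
function supported in $(-r,r)$, $r\ge1$. For bosons we require in
addition that, for some $c_1\ge0$ with $c+c_1>0$,
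$$\sum_{i<j}v_1(x_i-x_j)\ge c_1\sum_{l\in{\mathbb Z}}N_{[l,l+1)}^2-CN$$
for all finite configurations on $\R$.
\end{description}
Here $N_I$ is the number of particles in $I$. The bosonic condition holds
for instance if $v_1\ge0$ and $c+v_1(0)>0$.

Let $E_L$ be the lowest eigenvalue of $H$. We choose any normalized
ground state $\Omega$ with definite numbers of particles in each internal
state and a definite value $P_L$ of the total momentum $P$. The sector
with these particle numbers is denoted by $\cH$. The pressure
$\pr(\mu)=-\lim E_L/L$ exists (see \S\ref{sec:local}) and is convex. It
vanishes for very negative $\mu$ and is positive for $\mu>0$. We fix
$\mu$ with $\pr(\mu)>0$. Where stated, we also assume that the
compressibility is finite:

\begin{description}
\item[(C)] There are $\rho$ and $C$ such that
$\pr(\mu+t)\le\pr(\mu)+\rho t+Ct^2$ for $|t|\le1$.
\end{description}
Then $\rho=\pr'(\mu)>0$. We call a function twice differentiable at a
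point if it has a second order Taylor expansion there. Convex functions
have this property almost everywhere. Hence {\it for every $v$ in (A),
condition (C) holds for almost every $\mu$}.

An impurity has position $y$ and mass $M\in(0,\infty)$. The Hamiltonian
with impurity is
$$
H^{\rm imp}=H+\frac{p_y^2}{2M}+\sum_iw(x_i-y),\qquad w=c'\delta+w_1,
$$
with $c'\in\R$ and real $w_1\in C_c^2(\R)$. We consider four probes
$\cA(F)$, each linear in a function $F$ on $\T$ and each transferring a
mass $m$:
\begin{center}
\begin{tabular}{llc}
probe & $\cA(F)\Psi$ & $m$\\ \hline
impurity & $F\otimes\Psi$ & $M$\\
density & $\sum_iF(x_i)\Psi$ & $0$\\
particle (fermions) & $a^*(F)\Psi$ & $1$\\
hole (fermions) & $a(\overline F)\Psi$ & $-1$
\end{tabular}
\end{center}
The last two refer to a fixed internal state, an occupied one for the
hole. Let $\cH'$ be the particle number sector into which the probe maps
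$\cH$. On $\cH'$ we set $\hH=H-E_L$, or $\hH=H^{\rm imp}-E_L$ for the
impurity, and $\hP=P-P_L$, where $P$ includes $p_y$.

The spectral measure of the probe is the measure on $\R^2$ given by
$$
\sigma_L(S)=\frac{2\pi}{L^2}\sum_{p\in2\pi{\mathbb Z}/L}
\big\|1_S(\hP,\hH)\cA(e^{ip\,\cdot})\Omega\big\|^2 .
$$
For the density it is the dynamic structure factor, and otherwise it is
the spectral function. These measures are locally bounded uniformly in
$L$, see (\ref{eq:strip}). We let $L\to\infty$ along any sequence on
which they converge vaguely to a measure $\sigma$. Let $\ve_L(p)$ be the
lowest eigenvalue of $\hH$ on $\{\hP=p\}$. The threshold is
$$\ve(k)=\liminf_{L\to\infty,\ p\to k}\ve_L(p).$$
We say that $V\in\R$ is a {\it velocity at $k$} if $\ve(k)<\infty$ and,
for some $B$,
\begin{equation}
\ve(p)\ge\ve(k)+V(p-k)-B(p-k)^2\quad\mbox{for $p$ near $k$}.
\label{eq:velocity}
\end{equation}
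If $\ve$ is twice differentiable at $k$, then $\ve'(k)$ is a velocity.

\begin{theorem}[power-law bound at the threshold]
\label{thm:pole}
Let $V$ be a velocity at $k$ with $k\ne mV$. If $V=0$, assume (C). For
the density probe, assume $\ve(k)>0$. Then there are $\alpha,C>0$ such
that for $0<\zeta\le1$ the set
$$\cB_\zeta=\{(p,E):\ |p-k|<\zeta,\ E<\ve(k)+V(p-k)+\zeta^2\}$$
satisfies $\sigma(\cB_\zeta)\le C\zeta^{1+\alpha}$.
\end{theorem}

A branch of poles would give a weight of order $\zeta$.

\begin{corollary}[absence of quasi-particle poles]
\label{cor:pole}
Let $G$ be the set of $k$ at which $\ve$ is twice differentiable and
$V=\ve'(k)$ satisfies the hypotheses of Theorem \ref{thm:pole}. Then
$\{(k,\ve(k)):k\in G\}$ is a $\sigma$-null set. In particular, under (C)
the dynamic structure factor gives no weight to any twice differentiable
part of the threshold with positive energy.
\end{corollary}

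\begin{remark}
\rm The condition $k\ne mV$ cannot be dropped. A hole in the ideal
spinless Fermi gas is a pole on the threshold $\ve(k)=\mu-k^2/2$,
$k^2<2\mu$, and there $k=m\ve'(k)$.
\end{remark}

For the impurity the conditions on $\ve$ can be verified. Put
$W=\sum_iw(x_i)$ and $D=P-P_L$ on $\cH$. In coordinates relative to the
impurity, $\hH$ acts on $\{\hP=p\}$ as
$$H_L(p)=H-E_L+W+\frac{(p-D)^2}{2M}\quad\mbox{on }\cH,$$
and $L^{-1/2}e^{ipy}\otimes\Omega$ becomes $\Omega$. This formula defines
$\ve_L(p)$ for all real $p$. The functions
$$g_L(p)=\ve_L(p)-p^2/2M$$
are infima of affine functions, hence concave, and by
\S\ref{sec:local} they are locally bounded uniformly in $L$. So every
sequence $L\to\infty$ has a subsequence on which $\ve_L\to\ve$ locally
uniformly, and then $\ve$ is twice differentiable almost everywhere. Set
$$Z_L(p,\eta)=\big\|1\big(H_L(p)\le\ve_L(p)+\eta\big)\Omega\big\|^2 .$$
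The polaron residue is $Z_L(p)=Z_L(p,0)$.

\begin{theorem}[non-existence of moving polarons]
\label{thm:polaron}
Assume (C) and $w\ne0$, and let $\ve_L\to\ve$ locally uniformly. With at
most one exception, every point $k$ at which $\ve$ is twice
differentiable has the following property. There are $\alpha,C>0$ such
that, whenever $k_L\to k$,
$$\limsup_{L\to\infty}Z_L(k_L,\eta)\le C\eta^\alpha,\qquad0<\eta\le1.$$
In particular $Z_L(k_L)\to0$ for almost every $k$. For bosons the only
possible exception is $k=0$.
\end{theorem}

The last statement involves no choice of subsequence.

\begin{theorem}[orthogonality catastrophe]
\label{thm:size}
Assume (C) and $w\ne0$. For all $k_0,\delta>0$ there is $\alpha>0$ such
that for all large $L$
$$Z_L(p)\le L^{-\alpha}$$
for all $p\in(2\pi/L){\mathbb Z}\cap[-k_0,k_0]$, with at most $\delta L$
exceptions.
\end{theorem}

Below, $C$ and $c_0$ denote positive constants that may change from line
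to line. They never depend on $L$ or on the length scales $R$ and $\ell$.

\section{Local bounds on energy and density}
\label{sec:local}

Let $H^U$ be the Hamiltonian of the gas with $-\mu$ replaced by a
potential $U$, $|U|\le|\mu|+1$. We consider it on the ring, or on an
interval of length at least $1$ with Dirichlet conditions, and denote its
lowest eigenvalue on Fock space by $E^U$. Divide space into cells
$\Delta$ of length between $1/2$ and $1$, and set
$$
Q_I=\sum_{\Delta\cap I\ne\emptyset}N_\Delta^2,\qquad
\cE_I=\sum_ip_i1_I(x_i)p_i+c\sum_{i<j}1_I(x_i)\delta(x_i-x_j)+Q_I .
$$

We use localization in Fock space \cite{dg,lewin}. If $0\le\chi\le1$ and
a state $u$ has the $l$-particle density matrices $\gamma^{(l)}$, then
there is a mixed state on Fock space whose density matrices are
$\chi^{\otimes l}\gamma^{(l)}\chi^{\otimes l}$. Let
$\chi_1^2+\chi_2^2=1$, where $\chi_1$ passes between $0$ and $1$ on at
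most two transition intervals, and $|\chi_1'|,|\chi_2'|\le C$. Let $T$ be
the $r$-neighborhood of these intervals. The corresponding states
$\Gamma_1,\Gamma_2$ satisfy
\begin{equation}
H^U[u]\ge H^U[\Gamma_1]+H^U[\Gamma_2]-CQ_T[u].
\label{eq:loc}
\end{equation}
For the kinetic energy this is the IMS formula. The interaction that is
lost equals $v(x-x')$ times
$1-\chi_1(x)^2\chi_1(x')^2-\chi_2(x)^2\chi_2(x')^2$. Its contact part is
non-negative, and the rest is bounded and vanishes unless $x,x'\in T$.

\begin{lemma}
\label{lem:energy}
If $R\ge1$ and $I$ is an interval with $|I|\le R$, then
$$\cE_I\le C(R+H^U-E^U).$$
\end{lemma}

\proof
Write $\cE$ for $\cE_I$ with $I$ the whole space. We first show
\begin{equation}
H^U\ge c_0\cE-CN.
\label{eq:stable}
\end{equation}
Impose Neumann conditions between the cells. The kinetic energy of $\nu$
fermions in a cell is at least $c_0\nu^3-C\nu$, whereas
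$|\sum v_1|\le C\sum N_\Delta^2$. This settles the fermionic case. For
bosons the inequality in (A) passes to the ring by periodic repetition of
a configuration, which settles the case $c_1>0$. Let finally $c>0$. By
scaling, two particles in a Neumann interval of length $l\le1$ have
kinetic plus contact energy at least $c_0/l$. Cut a cell with $\nu\ge2$
particles into $\lfloor\nu/2\rfloor$ equal pieces. There are at least
$\nu/4$ disjoint pairs, each lying in one piece, so the kinetic plus
contact energy of the cell is at least $c_0\nu^2$. This proves
(\ref{eq:stable}).

It suffices to prove the lemma for large $R$ and a normalized $u$ with
fixed particle number. Put $e=H^U[u]-E^U$ and $Q=\sup_{|I|\le R}Q_I[u]$.
Given $I$, let $\chi_1=1$ on all cells meeting $I$, and let it fall to
zero on two unit intervals within distance $R$ of $I$. By averaging over
their positions we can arrange that $Q_T[u]\le CQ/R$. If the total length
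is less than $10R$, we take $\chi_1=1$. Now $H^U[\Gamma_2]\ge E^U$ and
$N[\Gamma_1]\le C\sqrt{RQ}$. So (\ref{eq:loc}) and (\ref{eq:stable}) give
$$c_0\cE_I[u]\le e+C\sqrt{RQ}+CQ/R .$$
Taking the supremum over $I$ yields $Q\le C(R+e)$ for large $R$, and the
lemma follows.
\qed

We note some consequences. By (\ref{eq:stable}) ground states exist, and
since $E_L\le0$ we have $N\le CL$ on $\cH$. Multiplying $\Omega$ by
$\exp(\pm2\pi i\sum x_i/L)$ cannot lower its energy, so
$|P_L|\le\pi N/L\le C$. By the Schwarz inequality,
\begin{equation}
N_I^2\le CR(R+H-E_L),\qquad|I|\le R.
\label{eq:number}
\end{equation}
Put $|w|=|c'|\delta+|w_1|$. The Sobolev inequality and Lemma
\ref{lem:energy}, used near $y$, show that for every $\lambda>0$
\begin{equation}
\sum_i|w|(x_i-y)\le\lambda(H-E_L)+C_\lambda .
\label{eq:W}
\end{equation}
We can therefore fix $C_0$ such that on $\cH'$
$$h:=\hH+C_0\ge1+\frac12(H-E_L)+\frac{p_y^2}{2M},$$
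where the last term is present only for the impurity. In particular
$\ve_L\ge-C_0$. For the impurity, the trial state $\Omega$ gives
$g_L\le C$.

\begin{lemma}
\label{lem:density}
Assume (C). Then the particle number of $\Omega$ satisfies $N/L\to\rho$.
If $1\le R\le L/2$ and $f\in C^1$ is real, supported in an interval of
length $R$, and satisfies $|f'|\le1/R$, then
$$\pm\Big(\sum_if(x_i)-\rho\int f\Big)\le C\sqrt R\,(1+H-E_L).$$
\end{lemma}

\proof
Let $E_D(l)$ be the Dirichlet ground state energy for the length $l$ and
a chemical potential $\mu'$ with $|\mu'-\mu|\le1$. In ground states the
error in (\ref{eq:loc}) is bounded, by Lemma \ref{lem:energy}. Product
trial states and (\ref{eq:loc}) thus give, for $l,l'\ge1$,
\begin{align*}
E_D(l+l'+r)&\le E_D(l)+E_D(l'),\\
E_D(l+l'+2)&\ge E_D(l+2)+E_D(l'+2)-C .
\end{align*}
So $E_D(l-r)$ is subadditive and $E_D(l+2)-C$ is superadditive. By
Fekete's lemma $\pr(\mu')=-\lim E_D(l)/l$ exists, and
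$|E_D(l)+l\pr(\mu')|\le C$.

On the ring, a Dirichlet trial state gives $E_L\le-L\pr(\mu)+C$. Let
$|t|\le1$ and $r+2\le|I|\le L/2$. Localize a ground state of $H-tN_I$ in
the unit neighborhoods of $I$ and of its complement. Making the chemical
potential constant on each of them costs at most $C$, so
$$H-tN_I\ge-|I|\pr(\mu+t)-(L-|I|)\pr(\mu)-C .$$
For $t=0$ this identifies $\pr$ with the pressure of \S\ref{sec:main}.
With (C) we get
$$t(N_I-\rho|I|)\le H-E_L+C+Ct^2|I|.$$
For shorter intervals this follows from Lemma \ref{lem:energy}. The
choice $t=\pm R^{-1/2}$ yields
$\pm(N_I-\rho|I|)\le C\sqrt R(1+H-E_L)$ for $|I|\le R$. Taking
$|I|=R=L/2$ and the expectation in $\Omega$ shows $N/L\to\rho$. Finally
we write $f=\int f'(a)1_{[a,a_+]}\,da$, where $a_+$ is the right end of
the supporting interval.
\qed

\section{An inequality from the continuity equation}
\label{sec:ineq}

In this section we work on $\cH'$. Sums run over all particles, including
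the impurity if there is one, and $m_i$ is the mass of particle $i$. Fix
$b\ge1$. We suppose that $|e|,|k|,|V|\le b$, $1\le B\le b$, and
\begin{equation}
K:=\hH-e-V\Pi+B\Pi^2\ \ge\ \Pi^2,\qquad\Pi:=\hP-k .
\label{eq:K}
\end{equation}
We also suppose that {\it (C) holds or $|V|\ge1/b$}. Constants may depend
on $b$, but not otherwise on $e,k,V,B$. Note that
\begin{equation}
h+P^2\le C(1+K).
\label{eq:hK}
\end{equation}

The smeared densities of mass and momentum are
$$
n(f)=\sum_im_if(x_i),\qquad
j(f)=\frac12\sum_i\big(f(x_i)p_i+p_if(x_i)\big),
$$
and we set $J(f)=j(f)-Vn(f)$. A real $f$ with $\int f=0$ has a primitive
$\tilde f$ on $\T$, and conjugation with $e^{itn(\tilde f)}$ replaces
$p_i$ by $p_i+tm_if(x_i)$. This is the continuity equation in
exponentiated form. Since $h$ and $K$ remain non-negative under the
conjugation, we have for all $t\in\R$
\begin{align}
0&\le h+tj(f)+\tfrac12t^2n(f^2),\label{eq:boosth}\\
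0&\le(1+B)K+tJ(f)+t^2\big(\tfrac12n(f^2)+2Bn(f)^2\big).\label{eq:boostK}
\end{align}
In the second line we used $(\Pi+tn(f))^2\le2\Pi^2+2t^2n(f)^2$.

Fix $a\in\T$ and $1\le R\le L/20$. We call a real smooth function $f$
{\it slow} if $f'$ vanishes outside $[a-5R,a+5R]$ and
$\|f^{(l)}\|_\infty\le C_lR^{-l}$ for $l\ge0$. Estimates for slow
functions depend on $f$ only through the $C_l$. Let $\gamma_t$ be the
flow of the vector field $f$. Then $U_t=e^{itJ(f)}$ acts on each particle
by
\begin{equation}
u(x)\mapsto\gamma_t'(x)^{1/2}e^{-im_iV(\gamma_t(x)-x)}u(\gamma_t(x)),
\label{eq:flow}
\end{equation}
and it preserves the form domain. The next lemma does not use
(\ref{eq:K}).

\begin{lemma}
\label{lem:flow}
Let $f$ be slow, $|t|\le1$ and $q_t=\gamma_t'\circ\gamma_{-t}$. Then
\begin{gather}
\sum_\pm(h-VP)[U_{\pm t}u]\le2(h-VP)[u]+\frac{Ct^2}{R}h[u],
\label{eq:second}\\
U_t^*PU_t=P+J(q_t-1).\label{eq:P}
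\end{gather}
Moreover $q_t-1=tf'+O(t^2R^{-2})$ and
$\|(q_t-1)^{(l)}\|_\infty\le C_l'|t|R^{-1-l}$.
\end{lemma}

\proof
We have $\log q_t=\int_0^tf'\circ\gamma_{-t'}\,dt'$. Hence
$\partial_tq_t=O(R^{-1})$ and $\partial_t^2q_t=O(R^{-2})$, and each
derivative in $x$ gives a further factor $R^{-1}$. For $\pi_i=p_i-m_iV$,
formula (\ref{eq:flow}) gives
$$U_t^*\pi_iU_t=\tfrac12\big(q_t(x_i)\pi_i+\pi_iq_t(x_i)\big).$$
This proves (\ref{eq:P}), and an integration by parts shows
$$
\|\pi_iU_tu\|^2=\int q_t(x_i)^2|\pi_iu|^2
+\int\big(\tfrac14q_t'^2-\tfrac12(q_tq_t')'\big)(x_i)|u|^2 .
$$
Up to a constant, $h-VP$ is $\sum\pi_i^2/2m_i$ plus the interactions.
Conjugation multiplies a contact term $\delta(x-x')$ by $q_t(x)$. It
replaces the argument $x-x'$ of $v_1$ or $w_1$ by
$\gamma_{-t}(x)-\gamma_{-t}(x')$. This difference is comparable to
$x-x'$, and its first two $t$-derivatives are $O(|x-x'|/R)$ and
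$O(|x-x'|/R^2)$. Only particles in an interval $I$ of length $O(R)$
around $a$ contribute to the dependence on $t$. Therefore
$$
\Big|\frac{d^2}{dt^2}(h-VP)[U_tu]\Big|\le\frac C{R^2}(\cE_I+h)[u]
\le\frac CRh[u],
$$
by (\ref{eq:W}) and Lemma \ref{lem:energy}. This implies
(\ref{eq:second}).
\qed

Put $\omega(x)=e^{-|x-a|/R}$, with the distance taken on $\T$, and
$\xi_0=n(\omega)/R$. Summing (\ref{eq:number}) over intervals of length
$R$ with exponential weights gives
\begin{equation}
\xi_0^2\le Ch .
\label{eq:xi0}
\end{equation}

\begin{lemma}
\label{lem:current}
Let $f$ be slow and supported in $[a-5R,a+5R]$. If $u$ is supported in
$\{\xi_0\le Y\}$, then $\|j(f)u\|^2\le C_YR\,(1+K)[u]$.
\end{lemma}

\proof
Let $\bar f=L^{-1}\int f=O(R/L)$ and $j_0=j(f-\bar f)$. Since
$j(f)=j_0+\bar fP$, it suffices by (\ref{eq:hK}) to show
$\|j_0u\|^2\le CRh[u]$. Choose a real even function $G$ with
$\int G^2=1$ whose unitary Fourier transform $\check G$ lies in
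$C_c^\infty(-1,1)$. For $z\in\R$ set
$$u_z=G(j_0-z)u=(2\pi)^{-1/2}\int\check G(t)e^{-itz}e^{itj_0}u\,dt .$$
The flow moves particles by bounded distances. So on the support of $u_z$
we have $\xi_0\le C$ and
$n((f-\bar f)^2)\le Cn(\omega)+CL\bar f^2\le C_1R$. Inequality
(\ref{eq:boosth}) with $t=-z/(C_1R)$ gives
$$(2zj_0-z^2)[u_z]\le2C_1R\,h[u_z].$$
We integrate over $z$. By the spectral theorem the left side gives
$\|j_0u\|^2-\|u\|^2\int z^2G(z)^2dz$. By Plancherel's theorem
$$\int h[u_z]\,dz=\int|\check G(t)|^2h[e^{itj_0}u]\,dt\le Ch[u],$$
where we used $h\ge0$ and (\ref{eq:second}) with $V=0$.
\qed

We now fix an odd $\varphi\in C_c^\infty(-4,4)$ with $|\varphi|\le1$ and
$\varphi=1$ on $[1,3]$. Until the end of \S\ref{sec:poles} we write
$$\varphi_{R,a}(x)=\varphi((x-a)/R),\qquad U_t=e^{itJ(\varphi_{R,a})} .$$
Define
$$
\xi_1=R^{-1/2}n(\varphi_{R,a}),\qquad
\xi_2=R^{-1/2}n(R\varphi_{R,a}'),\qquad\Xi=\max_{\nu=0,1,2}|\xi_\nu|.
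$$
We have $|\partial_i\xi_\nu|\le CR^{-3/2}\omega(x_i)$. For real Lipschitz
functions of the configuration with $\sum\chi_l^2=1$, the IMS formula
reads
\begin{equation}
\sum_lK[\chi_lu]=K[u]+\sum_l{\mathcal D}(\chi_l)[u],\qquad
{\mathcal D}(\chi)=\sum_i\frac{|\partial_i\chi|^2}{2m_i}
+B\Big|\sum_i\partial_i\chi\Big|^2,
\label{eq:IMS}
\end{equation}
and ${\mathcal D}(\xi_\nu)\le C\xi_0^2/R$.

\begin{lemma}
\label{lem:cut}
There is a constant $Y\ge1$ such that
$$\|1(\Xi\ge2Y)u\|^2\le C\big(K[u]+R^{-1}\|u\|^2\big).$$
\end{lemma}

\proof
Fix $\nu$. We claim that, for $Y$ large, $K[\psi]\ge c_0\|\psi\|^2$
whenever $\psi$ is supported in $\{Y'\le\pm\xi_\nu\le4Y'\}$ with
$Y'\ge Y$.

If $\nu=0$, or if (C) holds, then $\pm\xi_\nu\le Ch\le C(1+K)$ by
(\ref{eq:xi0}) or Lemma \ref{lem:density}, and the claim is immediate.
Otherwise $|V|\ge1/b$ and $\xi_\nu=R^{-1/2}n(f)$ with $\int f=0$.
Inequality (\ref{eq:boosth}) with $t=\pm R^{-1/2}$ gives
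$\pm j(f)\le C\sqrt R\,h$. In (\ref{eq:boostK}) take
$|t|=\lambda/(Y'\sqrt R)$, $0<\lambda\le1$, with the sign for which
$tVn(f)\ge\lambda/b$ on the support of $\psi$. We get
$$(\lambda/b-C\lambda^2)\|\psi\|^2\le CK[\psi]+Ch[\psi]/Y .$$
Choosing first $\lambda$ small and then $Y$ large proves the claim.

Now take a smooth partition $\sum\chi_l^2=1$ of $\R$ with
$\sum\chi_l'^2\le C$, in which one function is supported in $(-2Y,2Y)$
and each other one in an interval $\pm[Y',4Y']$, $Y'\ge Y$. Apply
(\ref{eq:IMS}) to the functions $\chi_l(\xi_\nu)$. By $K\ge0$, the claim
and (\ref{eq:xi0}),
$$c_0\|1(|\xi_\nu|\ge2Y)u\|^2\le K[u]+Ch[u]/R .$$
We use (\ref{eq:hK}) and sum over $\nu$.
\qed

The following is the basic inequality. Its essential feature is that the
right side of (\ref{eq:key}) has no term of first order in $s$.

\begin{proposition}[absence of backflow]
\label{prop:key}
Every $u$ in the form domain can be written as $u=u_1+u_2$, with
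$\|u_1\|,\|u_2\|\le\|u\|$, such that for $|t|\le1$
\begin{align}
\|u_2\|^2&\le C\big(K[u]+R^{-1}\|u\|^2\big),\label{eq:u2}\\
R\,K[U_tu_1]&\le C\big(RK[u]+(t^2+R^{-1})\|u\|^2\big).\label{eq:u1}
\end{align}
Moreover, for $0<s\le1$,
\begin{equation}
|\langle u,(U_s-1)u\rangle|\le
C_2\big(RK[u]+(s^2+R^{-1/2})\|u\|^2\big)
\label{eq:key}
\end{equation}
with a constant $C_2\ge1$.
\end{proposition}

\proof
Let $\Theta$ be the function of $\Xi$ that equals $0$ for $\Xi\le2Y$,
equals $\pi/2$ for $\Xi\ge3Y$, and is linear in between. Put
$u_1=(\cos\Theta)u$. Lemma \ref{lem:cut} gives (\ref{eq:u2}). Since
${\mathcal D}(\Theta)\le CR^{-1}1(\Xi\ge2Y)$, the same lemma and
(\ref{eq:IMS}) for $\cos\Theta,\sin\Theta$ give
\begin{equation}
K[u_1]\le C\big(K[u]+R^{-2}\|u\|^2\big).
\label{eq:Ku1}
\end{equation}

For $t\ne0$ the function $R(q_t-1)/t$ satisfies the hypotheses of Lemma
\ref{lem:current}. Also
$n(q_t-1)=tR^{-1/2}\xi_2+O(t^2\xi_0/R)$. As $\Xi\le3Y$ on the support of
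$u_1$, it follows from (\ref{eq:P}) that
$$\|\Pi U_{\pm t}u_1\|^2\le2\|\Pi u_1\|^2+\frac{Ct^2}R(1+K)[u_1].$$
The operator $K-B\Pi^2$ differs from $h-VP$ by a constant. Thus
(\ref{eq:second}) and $\Pi^2\le K$ yield
$$K[U_tu_1]+K[U_{-t}u_1]\le CK[u_1]+\frac{Ct^2}R\|u\|^2 .$$
Both terms on the left are non-negative, so (\ref{eq:Ku1}) implies
(\ref{eq:u1}).

The flow moves each particle by at most $1$. Hence all $U_tu_1$,
$|t|\le1$, are supported in a set $\{\Xi\le C\}$. On vectors with this
support, (\ref{eq:boostK}) with $t=\pm s/R$ says that
$$\pm J(\varphi_{R,a})\le C(s^{-1}RK+s).$$
If a Hermitian form satisfies $\pm J\le T$, then
$|\langle\psi,J\psi'\rangle|^2\le T[\psi]\,T[\psi']$. By (\ref{eq:u1}),
therefore,
\begin{align*}
|\langle u_1,(U_s-1)u_1\rangle|
&\le\int_0^s|\langle u_1,J(\varphi_{R,a})U_tu_1\rangle|\,dt\\
&\le C\big(RK[u]+(s^2+R^{-1})\|u\|^2\big).
\end{align*}
Replacing $u_1$ by $u$ changes the left side by at most $4\|u\|\|u_2\|$.
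By (\ref{eq:u2}) this is at most $C(R^{1/2}K[u]+R^{-1/2}\|u\|^2)$.
\qed

\section{Absence of poles at the threshold}
\label{sec:poles}

We keep the assumptions of \S\ref{sec:ineq} and put $\kappa=k-mV$. The
operators $U_t$ are defined on $\cH$ by the same formula as on $\cH'$.
Fix $0\le f_*\in C_c^\infty(-1,1)$ with $\|f_*\|_2=1$. For $\ell\ge1$ and
$x\in\T$ consider the wave packet
$$F_x(z)=\ell^{-1/2}e^{ik(z-x)}f_*((z-x)/\ell).$$
For the impurity, the particle and the hole we set $A_x=\cA(F_x)$. The
density has to be truncated. With a parameter $T\ge1$ we set in this case
\begin{equation}
A_x=\frac{n(F_x)}{T\Upsilon},\qquad
\Upsilon=\max\Big\{1,\frac{|n(F_x)|}T,\frac\xi T\Big\},\qquad
\xi=\frac1\ell\,n\big(e^{-|\cdot-x|/\ell}\big).
\label{eq:trunc}
\end{equation}
In all cases $\|A_x\|\le1$, and the $A_x$ are translates of one another.
Constants do not depend on $T$.

\begin{lemma}
\label{lem:shift}
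Let $\varphi_{R,a}=\tau\in\{1,-1\}$ on $[x-\ell-2,x+\ell+2]$, and let
$0<s\le1$. Then
$$\|U_sA_xU_s^*-e^{i\tau s\kappa}A_x\|\le C\ell^{-1/2}.$$
\end{lemma}

\proof
Near the support of $F_x$ the flow is the translation by $\tau s$. Hence
$F_x\circ\gamma_s-e^{i\tau sk}F_x$ is $O(\ell^{-3/2})$ and is supported
within distance $\ell+1$ of $x$. So (\ref{eq:flow}) maps $F_x$ to
$e^{i\tau s(k-m_iV)}F_x$, and for $m_i=1$ it maps $\overline{F_x}$ to
$e^{-i\tau s(k+V)}\overline{F_x}$, up to errors of norm $O(1/\ell)$. This
proves the lemma for the impurity, the particle and the hole.

For the density, conjugation replaces $n(F_x)$ by
$e^{i\tau sk}n(F_x)+O(\ell^{-1/2}\xi)$, and $\xi$ by $\xi(1+O(1/\ell))$.
Since $\xi\le T\Upsilon$, it multiplies $\Upsilon$ by $1+O(\ell^{-1/2})$,
and the assertion follows.
\qed

\begin{proposition}
\label{prop:decay}
If $|\kappa|\ge1/b$, there are $\alpha,C>0$, depending only on $b$ and
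the model, such that
$$\big\|(1+\ell^2K)^{-1/2}A_0\Omega\big\|\le C\ell^{-\alpha},\qquad
1\le\ell^2\le L/20 .$$
\end{proposition}

\proof
We may suppose that $\ell$ is large. Fix $s>0$, depending only on $b$ and
the model, so small that $\theta=s\kappa$ satisfies $|\theta|\le1$ and
$C_2s^2\le|\sin\theta|/4$. Put
$$\delta=\tfrac12|\sin\theta|,\qquad\lambda=\delta/6,\qquad
\|u\|_R^2=\|u\|^2+4C_2RK[u].$$
Note that $\delta\ge c_0$.

{\it One scale.} Let $4\ell\le R\le\ell^2$ and $a\in\T$. For $\tau=\pm1$
define the self-adjoint contractions
$$
S_\tau=\tau\,{\rm sgn}(\kappa)\,{\rm Im}\,U_s\ \mbox{ on }\cH,\qquad
S_\tau'=\tau\,{\rm sgn}(\kappa)\,{\rm Im}(e^{-i\tau\theta}U_s)\
\mbox{ on }\cH'.
$$
By (\ref{eq:key}), for large $\ell$ and both signs,
\begin{equation}
S_\tau'\le-\delta+C_2RK .
\label{eq:S}
\end{equation}
By Lemma \ref{lem:shift},
\begin{equation}
\|A_xS_\tau-S_\tau'A_x\|\le C\ell^{-1/2}\quad\mbox{if }
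|x-(a+2\tau R)|\le R/4 .
\label{eq:AS}
\end{equation}

Let $\Psi\in\cH$. Since $S_{-\tau}=-S_\tau$,
$$\frac12\sum_{\tau=\pm1}(1+\lambda S_\tau)^{-2}
\le\frac{1+\lambda^2}{(1-\lambda^2)^2}\le1+4\lambda^2 .$$
So we can choose $\tau$, depending only on $\Psi,R,a$, such that
$$\Psi'=(1+\lambda S_\tau)^{-1}\Psi\quad\mbox{satisfies}\quad
\|\Psi'\|^2\le(1+4\lambda^2)\|\Psi\|^2 .$$
For $u=u_1+u_2$ as in Proposition \ref{prop:key}, put
$u'=u+\lambda S_\tau'u_1$. By (\ref{eq:u2}) this differs from
$(1+\lambda S_\tau')u$ by at most $CR^{-1/2}\|u\|_R$ in norm. Hence, for
$x$ as in (\ref{eq:AS}),
\begin{equation}
|\langle u,A_x\Psi\rangle-\langle u',A_x\Psi'\rangle|
\le C\ell^{-1/2}\|u\|_R\|\Psi\| .
\label{eq:step}
\end{equation}
From (\ref{eq:S}) and (\ref{eq:u1}) we obtain
\begin{align*}
\|u'\|^2&\le(1-2\lambda\delta+\lambda^2)\|u\|^2+2\lambda C_2RK[u]
+CR^{-1/2}\|u\|_R^2,\\
RK[u']&\le C\|u\|_R^2 .
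\end{align*}
With a sufficiently large constant $\Lambda\ge9$, and for large $\ell$,
it follows that
$\|u'\|_{R/\Lambda}^2\le(1-2\lambda\delta+2\lambda^2)\|u\|_R^2$. Thus
\begin{equation}
\|u'\|_{R/\Lambda}\|\Psi'\|\le\beta\,\|u\|_R\|\Psi\|,\qquad
\beta=(1-\delta^2/6)^{1/2}.
\label{eq:contract}
\end{equation}

{\it Iteration.} Let $R_\nu=\ell^2\Lambda^{-\nu}$, and let $\nu_*$ be the
first index with $R_{\nu_*}<4\ell$. Start with $\Psi_0=\Omega$ and
$a_0=0$. For $\nu<\nu_*$ apply the above step to $\Psi_\nu,R_\nu,a_\nu$.
It gives a sign $\tau_\nu$ and a vector $\Psi_{\nu+1}$, and we put
$a_{\nu+1}=a_\nu+2\tau_\nu R_\nu$. The point $x=a_{\nu_*}$ satisfies
$$|x-a_{\nu+1}|\le\frac{2R_\nu}{\Lambda-1}\le\frac{R_\nu}4,$$
so (\ref{eq:AS}) holds at every step. This point does not depend on any
vector $u$. For every $u$ in the form domain, repeated use of
(\ref{eq:step}) and (\ref{eq:contract}) now gives
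$$
|\langle u,A_x\Omega\rangle|
\le\Big(\beta^{\nu_*}+\frac{C\ell^{-1/2}}{1-\beta}\Big)\|u\|_{\ell^2}.
$$
Since $\nu_*\ge\log\ell/\log\Lambda-1$, the bracket is at most
$C\ell^{-\alpha}$. The supremum over $u$ gives the assertion with $A_x$
in place of $A_0$. Finally, $K$ commutes with translations and $\Omega$
is invariant up to a phase, so the norm does not depend on $x$.
\qed

\underline{\it Proof of Theorem \ref{thm:pole}}:
Let $\widehat F(p)=\int e^{-ipz}F(z)\,dz$. By the definition of
$\sigma_L$,
\begin{equation}
\|1_S(\hP,\hH)\cA(F_0)\Omega\|^2
=\frac1{2\pi}\int_S|\widehat F_0(p)|^2d\sigma_L .
\label{eq:parseval}
\end{equation}
Here $|\widehat F_0(p)|^2=\ell|\widehat f_*(\ell(p-k))|^2$, which is at
least $c_0\ell$ for $|p-k|\le1/\ell$. Taking $\ell=1$ with arbitrary $k$
and using (\ref{eq:number}), we find
\begin{equation}
\sigma_L(I\times\R)\le C\quad\mbox{for every unit interval }I.
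\label{eq:strip}
\end{equation}
So it suffices to consider small $\zeta$.

Since $\ve\ge-C_0$, inequality (\ref{eq:velocity}) holds for all $p$ once
$B\ge1$ is large enough. Put $\ell=1/\zeta$ and $e=\ve(k)-\zeta^2$. For
large $L$ we then have $\ve_L(p)\ge e+V(p-k)-B(p-k)^2$ for all
$p\in2\pi{\mathbb Z}/L$. Indeed, a sequence of violating momenta would be
bounded, and a limit point would contradict the definition of $\ve$.
After increasing $B$ by $1$, all hypotheses of Proposition
\ref{prop:decay} hold, with $b$ independent of $\zeta$ and $L$.

Write $1_\cB=1_{\cB_\zeta}(\hP,\hH)$. On its range $\ell^2K\le2+B$, so
$\|1_\cB A_0\Omega\|\le C\zeta^\alpha$. By (\ref{eq:parseval}),
\begin{equation}
\sigma_L(\cB_\zeta)\le C\zeta\,\|1_\cB\cA(F_0)\Omega\|^2 .
\label{eq:box}
\end{equation}
As $\cB_\zeta$ is open, $\sigma(\cB_\zeta)\le\liminf\sigma_L(\cB_\zeta)$.
This proves the theorem except for the density, where we have to remove
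the truncation (\ref{eq:trunc}).

We write $\langle\cdot\rangle$ for expectations in $\Omega$. For a
complex, symmetric Lipschitz function $X$ of the configuration, the
eigenvalue equation and $\hH\ge0$ give
\begin{equation}
\hH[X\Omega]\le\hH[X\Omega]+\hH[\overline X\Omega]
=\langle|\nabla X|^2\rangle .
\label{eq:fsum}
\end{equation}
We have $|\nabla n(F_0)|^2+|\nabla\xi|^2\le C\xi$, and
$\langle\xi^2\rangle\le C$ by (\ref{eq:xi0}). Since $\ve(k)>0$, there is
$\zeta_0>0$ such that $\hH\ge\ve(k)/2$ on $\{|\Pi|<\zeta_0\}$ for large
$L$. By (\ref{eq:fsum}), the part of $n(F_0)\Omega$ in this subspace has
bounded norm. So has the remaining part, by (\ref{eq:parseval}),
(\ref{eq:strip}) and $|\widehat F_0(p)|^2\le C(p-k)^{-2}$. Thus
$\langle|n(F_0)|^2\rangle\le C$.

The remainder $X=n(F_0)-TA_0=n(F_0)(1-1/\Upsilon)$ vanishes on
$\{\Upsilon=1\}$, and $|\nabla X|\le2|\nabla n(F_0)|+|\nabla\xi|$. For
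$\zeta<\zeta_0$, (\ref{eq:fsum}) therefore gives
$$
\|1_\cB X\Omega\|^2\le C\langle\xi\,1(\Upsilon>1)\rangle
\le\frac CT\big\langle\xi(|n(F_0)|+\xi)\big\rangle\le\frac CT .
$$
Hence $\|1_\cB n(F_0)\Omega\|\le CT\zeta^\alpha+CT^{-1/2}$. We take
$T=\zeta^{-\alpha/2}$, use (\ref{eq:box}), and rename the exponent.
\qed

\underline{\it Proof of Corollary \ref{cor:pole}}:
The formula $\tilde\sigma(S)=\sigma(\{(p,\ve(p)):p\in S\})$ defines a
Radon measure on $\R$. For $k\in G$ and small $\zeta$, the graph of $\ve$
over $(k-\zeta,k+\zeta)$ lies in $\cB_{C\zeta}$. So
$\tilde\sigma((k-\zeta,k+\zeta))/\zeta\to0$ at every $k\in G$. A Radon
measure vanishes on a set at each point of which its density is zero.
\qed

\section{Power-law estimate of the polaron residue}
\label{sec:polaron}

In this section the probe is the impurity, (C) holds, and $w\ne0$. We
work along a sequence on which $g_L\to g$ locally uniformly. At a point
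of differentiability,
$$\kappa=k-M\ve'(k)=-Mg'(k).$$
We first show that this can vanish for at most one $k$.

\begin{lemma}
\label{lem:drag}
The concave function $g$ is not constant on any interval.
\end{lemma}

\proof
We begin by proving that for every $k$
\begin{equation}
g(k)<\rho\int w .
\label{eq:strict}
\end{equation}
Recall that $g_L(k)$ is the lowest eigenvalue of
\begin{equation}
H-E_L+W+D^2/2M-kD/M .
\label{eq:g}
\end{equation}
Since $w$ is not constant, there is a real $f\in C_c^\infty(\R)$ with
$\int wf'\ne0$. Let $I$ be an interval containing its support. We use the
trial state $\psi_t=e^{itj(f)}\Omega$, and apply Lemma \ref{lem:flow} on
$\cH$ with $V=0$ and a fixed $R$. It gives $(H-E_L)[\psi_t]\le Ct^2$ and
$D\psi_t=e^{itj(f)}j(q_t-1)\Omega$.

Put $\xi=\sum_ie^{-|x_i|}$. By (\ref{eq:fsum}) the vector
$(1+\xi)^{1/2}\Omega$ has bounded norm and energy. So Lemma
\ref{lem:energy} gives
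$\int(1+\xi)\sum_i1_I(x_i)|\partial_i\Omega|^2\le C$. Since $N_I\le C\xi$,
the Schwarz inequality yields $\|D\psi_t\|\le C|t|$. By translation
invariance of $\Omega$,
$$
D[\psi_t]=\frac{P_L}L\int(q_t-1)\longrightarrow0,\qquad
W[\psi_t]=\frac NL\int w\gamma_t' .
$$
Thus $g(k)\le\rho\int w+t\rho\int wf'+Ct^2$, and a suitable small $t$
proves (\ref{eq:strict}).

Suppose now that $g$ is constant on $[k-\delta,k+\delta]$. Let
$K_0=H_L(k)-\ve_L(k)$, and let $u$ be a normalized vector in its kernel.
Comparing (\ref{eq:g}) at $k$ and at $k\pm\delta$ gives
$$\pm D\le C\big(K_0+o(1)\big)\qquad(L\to\infty).$$
In particular $D[u]\to0$. By (\ref{eq:W}), the translates $u_a=e^{iaD}u$
satisfy $(H-E_L)[u_a]\le C$ and $K_0[u_a]\le C$. Hence
$\langle u_a,Du\rangle\to0$ uniformly in $a$. Integrating in $a$, we find
$\|u_a-u\|\to0$ uniformly for bounded $a$. By (\ref{eq:W}) with small
$\lambda$ and the Schwarz inequality, also $W[u_a]-W[u]\to0$ uniformly
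for bounded $a$.

We average over $a$ with the weight $R^{-1}f_*(a/R)^2$. The averaged
potential has integral $\int w$, a support of length $O(R)$, and a
derivative $O(R^{-2})$. Lemma \ref{lem:density} therefore shows
$$\limsup_{L\to\infty}\Big|W[u]-\rho\int w\Big|\le CR^{-1/2}$$
for every $R\ge1$. Evaluating (\ref{eq:g}) in $u$, we conclude that
$g(k)\ge\rho\int w$. This contradicts (\ref{eq:strict}).
\qed

Next we pass from wave packets to a sharp momentum. The fibers of $K$ are
$$K(p)=H_L(p)-e-V(p-k)+B(p-k)^2 .$$

\begin{lemma}
\label{lem:sharp}
Let the hypotheses of Proposition \ref{prop:decay} hold, and let
$K(p)\ge0$ for all real $p$. Then for $|p_0-k|\le1/\ell$
$$\big\langle\Omega,(1+\ell^2K(p_0))^{-1}\Omega\big\rangle
\le C\ell^{-2\alpha}.$$
\end{lemma}

\proof
Since $K(p)$ is a quadratic polynomial in $p$,
$$K(p)\le K(p)+K(2p_0-p)=2K(p_0)+(M^{-1}+2B)(p-p_0)^2 .$$
For $|p-k|\le1/\ell$ this implies
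$(1+\ell^2K(p))^{-1}\ge c_0(1+\ell^2K(p_0))^{-1}$. There are at least
$c_0L/\ell$ such momenta in $2\pi{\mathbb Z}/L$, and
$|\widehat F_0(p)|^2\ge c_0\ell$ for each of them. Now use
$$
\big\|(1+\ell^2K)^{-1/2}A_0\Omega\big\|^2
=\frac1L\sum_p|\widehat F_0(p)|^2
\big\langle\Omega,(1+\ell^2K(p))^{-1}\Omega\big\rangle
$$
and Proposition \ref{prop:decay}.
\qed

\underline{\it Proof of Theorem \ref{thm:polaron}}:
By Lemma \ref{lem:drag} and concavity, $g'$ has at most one zero. Let
$\ve$ be twice differentiable at a point $k$ with $g'(k)\ne0$. Put
$V=\ve'(k)$, $\ell=\eta^{-1/2}$ and $e=\ve(k)-\eta$. By locally uniform
convergence and $\ve_L\ge-C_0$, there is $B$, independent of $\eta$, such
that $K(p)\ge(p-k)^2$ for all real $p$ and all large $L$. On the spectral
subspace $H_L(k_L)\le\ve_L(k_L)+\eta$ we have $K(k_L)\le3\eta$ for large
$L$. So Lemma \ref{lem:sharp} gives $Z_L(k_L,\eta)\le C\eta^\alpha$.

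For bosons the spatial part of $\Omega$ is the unique positive ground
state on $L^2(\T^N)$, so $P_L=0$. Complex conjugation then maps $H_L(p)$
to $H_L(-p)$. Hence $g$ is even, and $g'$ can vanish only at $0$.
\qed

\underline{\it Proof of Theorem \ref{thm:size}}:
If the theorem were false, there would be a sequence $L_\nu\to\infty$
such that the assertion fails at $L_\nu$ for $\alpha=1/\nu$. It thus
suffices to find one exponent that works along a subsequence, and we may
assume that $g_L\to g$ locally uniformly.

The positive measures $-g_L''$ have uniformly bounded mass on
$[-k_0-2,k_0+2]$. We apply the Hardy--Littlewood maximal inequality. For
all $k\in[-k_0-1,k_0+1]$ outside a set of measure $C/B_0$, the mass of
$[k-t,k+t]$ is at most $B_0t$ for $0<t\le1$. At such a point $g_L$ is
differentiable, and
$$g_L(p)\ge g_L(k)+g_L'(k)(p-k)-B_0(p-k)^2,\qquad|p-k|\le1 .$$
Moreover $g_L'\to g'$ almost everywhere, and $g'\ne0$ almost everywhere
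by Lemma \ref{lem:drag}. Since $\ve_L\ge-C_0$, we can therefore fix $B$
and $b$ with the following property. For large $L$, and for all
$k\in[-k_0-1,k_0+1]$ outside a set of measure $\delta$, the hypotheses of
Lemma \ref{lem:sharp} hold with $e=\ve_L(k)$ and $V=\ve_L'(k)$.

All but at most $\delta L$ of the momenta
$p\in(2\pi/L){\mathbb Z}\cap[-k_0,k_0]$ lie within $\pi/L$ of such a $k$.
For these $p$, concavity of $g_L$ shows that the lowest eigenvalue of
$K(p)$ is
$$\ve_L(p)-\ve_L(k)-\ve_L'(k)(p-k)+B(p-k)^2\le CL^{-2}.$$
Lemma \ref{lem:sharp} with $\ell^2=L/20$ gives $Z_L(p)\le CL^{-\alpha}$.
Decreasing $\alpha$ removes the constant.
\qed

\end{document}
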